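# The fate of the discreteness-induced limit cycle in the Lotka–Volterra process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lotka–Volterra particle process on a $d$-dimensional lattice of side $L$ is analyzed at high density. A nonlinear equation for the amplitude of the global oscillations is derived from the Master equation, with controlled errors. The squared amplitude is at most of order $L^{-2}$ in one and two dimensions, $L^{-1}$ in three, and $1/\ln L$ in four. Above four dimensions, for an open set of rates, discreteness creates a limit cycle whose size is independent of $L$. In two dimensions the system reduces to a noisy Hopf oscillator with explicit coefficients. Its fixed point, unstable at all rates according to earlier one-loop formulas, is stable in a window of rates.

## 1. Introduction

Rate equations replace particle numbers by continuous densities. If these equations have a conserved quantity, the error made in the replacement, however small, decides the long time behavior. The classic example is the reaction of diffusing predators $A$ and prey $B$,

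$$A\xrightarrow{\mu}\emptyset,\qquad B\xrightarrow{\sigma}2B,\qquad A+B\xrightarrow{\lambda}2A, \tag{1}$$

whose rate equations have a continuum of neutral cycles.

Bettelheim, Agam and Shnerb [1] argued from a one-loop calculation that in two dimensions discreteness turns the coexistence point into an unstable focus. From simulations they concluded that the flow ends on a limit cycle. Later simulations found global oscillations which shrink as the lattice grows [2]. Täuber [3] carried out the one-loop calculation in several dimensions, and also found an instability for $d=2$. Both calculations are linear in the amplitude, so neither can decide whether a cycle exists or how large it is.

Nonlinear theories are available for small systems. On a single site, the conserved quantity performs a slow diffusion [4], and for a cyclic three-species model this has been proved in [5]. For two coupled patches, Abta, Schiffer and Shnerb [6] showed that the dependence of frequency on amplitude converts noise into desynchronization, and hence into damping. The saturation found below is their mechanism, evaluated exactly on a lattice.

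The purpose of this work is to obtain the nonlinear theory of the lattice process itself. We keep the rates $\mu,\sigma$ and the hopping rate $D$ fixed, and let

$$L\to\infty,\qquad \lambda\le L^{-p}, \tag{2}$$

where $p$ is a large constant depending only on $d$. Thus the number of particles per site grows with the system. The opposite regime, $L\to\infty$ at fixed $\lambda$, is not treated.

First we separate the mean densities from the other Fourier modes. Next we integrate out these modes, together with the phase of the oscillation, at arbitrary amplitude. We then calculate the linear growth rate and the nonlinear damping. Finally we determine the long time behavior in every dimension. The longer estimates are deferred to the Appendices.

## 2. The Master equation

The lattice is periodic and has $N=L^d$ sites. Each particle hops to each neighboring site at rate $D$. At a site with $m$ predators and $n$ prey, the reactions (1) occur at rates $\mu m$, $\sigma n$ and $\lambda mn$. We write

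$$\omega=\sqrt{\mu\sigma},\qquad \nu=\mu+\sigma,\qquad \delta=\mu-\sigma .$$

Let $X_i=\lambda(m_i,n_i)$ be the scaled densities, $x=(u,v)$ their spatial mean, and $Y_i=X_i-x$. Put $|Y|^2=\sum_i|Y_i|^2$ and $Y_k=N^{-1/2}\sum_j e^{-ik\cdot j}Y_j$. The symbol $O^*(\cdot)$ denotes a bound up to a factor $CL^c$, with $c$ depending only on $d$.

Let $\mathcal L$ be the generator of the process. For bounded $X$, jumps have size $O(\lambda)$ and total rate $O^*(1/\lambda)$. By Taylor's formula, $\mathcal LG$ is therefore given by the drift and covariance of the jumps, up to $O^*(\lambda^2\|G\|_{C^3})$. The drifts are

$$x:\quad V(x)+\binom{1}{-1}\frac1N\sum_{k\ne0}Y_k^\dagger EY_k,\qquad\quad Y_k:\quad \Big(J(x)-\frac{\gamma_k}{2}\Big)Y_k+O^*(|Y|^2). \tag{3}$$

Here

$$V=\binom{u(v-\mu)}{v(\sigma-u)},\quad J=\nabla V,\quad E=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \gamma_k=4D\sum_{j=1}^d(1-\cos k_j).$$

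Up to $O^*(\lambda|Y|)$, the covariance per unit time is $\lambda Q/N$ for $x$, and $\lambda(Q+\gamma_k\Pi)$ for $Y_k$, where

$$Q=\begin{pmatrix}\mu u+uv&-uv\\-uv&\sigma v+uv\end{pmatrix},\qquad \Pi=\begin{pmatrix}u&0\\0&v\end{pmatrix}. \tag{4}$$

## 3. The mean field equations

The flow $\psi_t$ of $\dot x=V(x)$ conserves

$$H=u-\sigma-\sigma\ln\frac u\sigma+v-\mu-\mu\ln\frac v\mu\ \ge 0 .$$

Let $T(h)$ be the period of the orbit $H=h$, let $\langle\cdot\rangle_h$ be the time average over it, and put $M(t,x)=\nabla\psi_t(x)$.

Near the fixed point write $u=\sigma(1+\xi)$ and $v=\mu(1+\eta)$. To leading order,

$$\dot\xi=\mu\eta,\quad \dot\eta=-\sigma\xi,\qquad \langle\xi^2\rangle=\frac h\sigma,\quad\langle\eta^2\rangle=\frac h\mu,\quad\langle\xi\eta\rangle=0. \tag{5}$$

Thus $H$ measures the squared amplitude of the oscillation.

The period, and the average of any analytic function, are analytic in $h\ge0$, including at $h=0$. To see this, parametrize the line $u=\sigma$ analytically by a signed coordinate $r$ with $H=r^2$. These quantities are analytic in $r$, as polar coordinates show near the center, and they are even in $r$. Moreover, $\psi_t(x)$ is a smooth function of $(t/T,x)$, periodic in its first argument. Hence all its $x$-derivatives grow at most polynomially in $t$, uniformly on compact sets.

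We also need the monotonicity of the period, which is known [7]. In the variables $(\ln u,\ln v)$ the flow is Hamiltonian, so $T$ is the derivative of the enclosed area, and its Laplace transform is $\int e^{-\beta H}d\ln u\,d\ln v$. This is a product of two Gamma integrals. Binet's formula gives

$$\int_0^\infty e^{-\beta h}T(h)\,dh=\frac{2\pi}{\beta\omega}\exp\int_0^\infty e^{-\beta h}K(h)\,dh,\qquad K(h)=\frac{k(h/\sigma)}\sigma+\frac{k(h/\mu)}\mu,$$

where $k(t)=t^{-1}[\frac12-t^{-1}+(e^t-1)^{-1}]>0$ and $k(0)=1/12$. Therefore $T'=(2\pi/\omega)\sum_{n\ge1}K^{*n}/n!$, where $*$ denotes convolution, and

$$T'(h)>0,\qquad \frac{T'(0)}{T(0)}=\frac{\nu}{12\omega^2}. \tag{6}$$

## 4. Integrating out the fast modes

Along a mean field orbit, the linearized equation for a mode with $\gamma_k=\gamma$ has a periodic covariance. We write it as $\lambda(\Pi+C_\gamma)$, so that $C_\gamma$ is the deviation from Poisson statistics. By (3) and (4),

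$$(\gamma+\partial_t)C_\gamma=JC_\gamma+C_\gamma J^T+B,\qquad B=Q+J\Pi+\Pi J^T-\dot\Pi=\begin{pmatrix}2uv&-uv\\-uv&2\sigma v\end{pmatrix}. \tag{7}$$

The periodic solution is

$$C_\gamma(x)=\int_0^\infty e^{-\gamma t}\,[MBM^T](t,\psi_{-t}x)\,dt .$$

Through (3), the predator–prey correlation of this mode changes $H$ at a mean rate proportional to

$$F_\gamma(h)=\langle w\,C_\gamma^{uv}\rangle_h,\qquad w=\partial_uH-\partial_vH=\frac{\mu u-\sigma v}{uv}.$$

The noise acting directly on $x$ contributes

$$a(h)=\langle\nabla H^TQ\nabla H\rangle_h=2\nu h+O(h^2),\qquad b(h)=\tfrac12\langle\mathrm{Tr}\,Q\nabla^2H\rangle_h=\nu+O(h).$$

The effective generator for $H$, in the slow time $\lambda t$, is then

$$\mathcal A_L=\frac{a(h)}{2N}\,\partial_h^2+\Big(\frac{b(h)}N+\Phi_L(h)\Big)\partial_h,\qquad \Phi_L=\frac1N\sum_{k\ne0}F_{\gamma_k}. \tag{8}$$

For $N=1$ this is the single-site equation of [4]. The following statement, proved in Appendix A, makes the reduction precise.

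**Proposition.** Assume (2) and $|Y(0)|\le\lambda^{9/20}$. Fix $h_1>H(x(0))$, and let $\zeta$ be the first time at which $H(x)\ge h_1$ or $|Y|\ge\lambda^{2/5}$.

(i) The probability that $\zeta\le\lambda^{-2}$ and $|Y(\zeta)|\ge\lambda^{2/5}$ is $O^*(\lambda^2)$.

(ii) For $\phi\in C^4$, the process

$$\phi\big(H(x(t\wedge\zeta))\big)-\lambda\int_0^{t\wedge\zeta}(\mathcal A_L\phi)\big(H(x(t'))\big)\,dt'$$

differs from a martingale by $O^*\big(\lambda^{1/5}(1+\lambda t)\|\phi\|_{C^4}\big)$.

The condition on $Y(0)$ holds for uniform initial data. It also holds, with probability tending to one, for independent Poisson occupations with uniform means.

## 5. Stability of the fixed point

Put $P=C^{uu}_\gamma/u$, $R=C^{vv}_\gamma/v$ and $q=C^{uv}_\gamma/uv$. Equation (7) becomes

$$\begin{aligned}(\gamma+\partial_t)P&=(v-\mu)P+2uvq+2v,\\ (\gamma+\partial_t)R&=(\sigma-u)R-2uvq+2\sigma,\\ (\gamma+\partial_t)q&=R-P-1,\end{aligned} \tag{9}$$

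and $F_\gamma=\omega^2\langle(\xi-\eta)q\rangle$. At the fixed point,

$$q_0=-\frac{2\delta+\gamma}{\gamma^2+4\omega^2},\qquad P_0=\frac{2(\mu+\omega^2q_0)}\gamma,\qquad R_0=\frac{2(\sigma-\omega^2q_0)}\gamma .$$

The part $q_1$ of $q$ which is linear in $(\xi,\eta)$ satisfies

$$[(\gamma+\partial_t)^2+4\omega^2]\,q_1=\alpha\xi+\beta\eta,\qquad \alpha=-4\omega^2q_0-\sigma R_0,\quad \beta=-4\omega^2q_0-\mu P_0-2\mu .$$

On linear functions $\partial_t^2=-\omega^2$. The inverse of the operator on the left is therefore

$$\frac{\gamma^2+3\omega^2-2\gamma\partial_t}{(\gamma^2+\omega^2)(\gamma^2+9\omega^2)} .$$

Using (5) and $\langle\xi-\eta\rangle_h=0$, we obtain $F_\gamma(h)=f(\gamma)h+O(h^2)$, with

$$f(\gamma)=\frac{(\gamma^2+3\omega^2)(\mu\alpha-\sigma\beta)+2\gamma\omega^2(\alpha+\beta)}{(\gamma^2+\omega^2)(\gamma^2+9\omega^2)} .$$

Substituting $\alpha$ and $\beta$ gives

$$f(\gamma)=\omega^2\,\frac{2\gamma^4+(2\mu-6\sigma)\gamma^3+(4\delta^2+18\omega^2)\gamma^2+(38\mu-54\sigma)\omega^2\gamma+(16\delta^2-20\omega^2)\omega^2}{(\gamma^2+\omega^2)(\gamma^2+4\omega^2)(\gamma^2+9\omega^2)} . \tag{10}$$

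The poles at $\gamma=0$ have cancelled, so $f$ is bounded. The linear coefficient of $\Phi_L$ thus has a limit in every dimension,

$$\Gamma_L=\frac1N\sum_{k\ne0}f(\gamma_k)\ \longrightarrow\ \Gamma=\int\frac{d^dk}{(2\pi)^d}\,f(\gamma_k). \tag{11}$$

The linear growth rate of the amplitude is $\lambda\Gamma/2$.

Both signs occur in every dimension. If $\mu\ge3\sigma$, all coefficients in (10) are nonnegative, and $\Gamma>0$ for every $D$. On the other hand, $\Gamma\to f(0)=(4\delta^2-5\omega^2)/9\omega^2$ as $D\to0$, and this is negative for $\mu=\sigma$.

For $d=2$ the continuum limit, $D\to\infty$, can be evaluated in closed form. In partial fractions,

$$f=\frac{\delta^2-3\omega^2+(3\mu-4\sigma)\gamma}{2(\gamma^2+\omega^2)}+\frac{4\omega^2-2\delta\gamma}{\gamma^2+4\omega^2}-\frac{\delta^2+\omega^2-\mu\gamma}{2(\gamma^2+9\omega^2)} .$$

The density of the $\gamma_k$ at the bottom of the band is $1/8\pi D$, and $f=O(\gamma^{-2})$ at large $\gamma$. Hence $D\Gamma\to I/8\pi$, where

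$$I=\int_0^\infty f\,d\gamma=\frac\pi6\,\frac{\mu^2-\mu\sigma+\sigma^2}{\sqrt{\mu\sigma}}+2(\mu-\sigma)\ln2-\frac\mu2\ln3 . \tag{12}$$

With $r=\sqrt{\mu/\sigma}$, the quartic $r^2I/\omega$ has two sign changes in its coefficients, and so at most two positive roots. It is positive for small and large $r$, and negative at $r=1$ because $\pi/3<\ln3$. The fixed point is therefore linearly stable in exactly one window, approximately

$$0.13<\mu/\sigma<1.02 .$$

Neither earlier formula has such a window. That of [1] has one sign for all $\mu/\sigma$. It uses the self energy at zero frequency, whereas the mode in question oscillates at frequency $\omega$. The growth rate given in [3],

$$\frac{\lambda\omega}{64D}\Big[r^2+r^{-2}+\frac6\pi(r-r^{-1})\Big],$$

is always positive, and differs from our $\lambda I/16\pi D$. We have not traced this difference to a particular step of [3]. By the Proposition, (11) is the coefficient which governs the particle system in the regime (2).

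## 6. Nonlinear damping

The linear term is free of infrared singularities, but the next term is not. From (9),

$$(\gamma+\partial_t)\Big(\frac{\sigma P}u+\frac{\mu R}v\Big)=-2(\mu u-\sigma v)q+\frac{2\sigma v}u+\frac{2\mu\sigma}v .$$

The bracket on the left is $\mathrm{Tr}\,\nabla^2H\,C_\gamma$, and the last two terms sum to $\mathrm{Tr}\,\nabla^2H\,B$. Averaging over the orbit gives

$$F_\gamma(h)=\frac12\int_0^\infty\gamma e^{-\gamma t}\,[\Lambda(0,h)-\Lambda(t,h)]\,dt, \tag{13}$$

where

$$\Lambda(t,h)=\big\langle\mathrm{Tr}\,\nabla^2H(\psi_tx)\,M(t,x)B(x)M(t,x)^T\big\rangle_h .$$

Differentiating $\psi_{T(H(x))}(x)=x$, and using $\nabla H\cdot V=0$, we find

$$M(t+nT,x)=M(t,x)\,[1-nT'\,V\nabla H^T].$$

Neighboring orbits thus drift apart linearly in time. It follows that $\Lambda(t+nT,h)$ is a quadratic polynomial in $n$. Since $M(t,x)V(x)=V(\psi_tx)$, its leading coefficient is

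$$T'^2\,\big\langle(\nabla H^TB\nabla H)(x)\;(V^T\nabla^2H\,V)(\psi_tx)\big\rangle_h .$$

Now divide the integral (13) into periods. The sums $\gamma^3\sum_nn^je^{-\gamma Tn}$, $j=0,1,2$, are analytic at $\gamma=0$, where they equal $0$, $0$ and $2/T^3$. Therefore $\gamma^2F_\gamma(h)$ is jointly analytic for $\gamma\ge0$, $h\ge0$. Its value at $\gamma=0$ is $-g(h)$, where

$$g(h)=\Big(\frac{T'}T\Big)^2a(h)\,\big\langle\sigma(v-\mu)^2+\mu(u-\sigma)^2\big\rangle_h .$$

Here we used $\langle\nabla H^TB\nabla H\rangle=a$. This holds because $\partial_t\nabla H=-J^T\nabla H$, so that $\nabla H^T(B-Q)\nabla H=-\partial_t(\nabla H^T\Pi\nabla H)$. By (5) and (6),

$$g(h)>0\ \text{ for all }h>0,\qquad g(h)=\frac{\nu^3}{36\omega^2}h^2+O(h^3). \tag{14}$$

The analytic function $\gamma^2F_\gamma(h)-\gamma^2f(\gamma)h+g(h)$ vanishes at $\gamma=0$, and vanishes to second order at $h=0$. It is therefore $O(\gamma h^2)$ on compact sets. Summing over modes, we obtain, uniformly for bounded $h$,

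$$\Phi_L(h)=\Gamma_Lh-S_L\,g(h)+O(S_L'h^2),\qquad S_L=\frac1N\sum_{k\ne0}\gamma_k^{-2},\quad S'_L=\frac1N\sum_{k\ne0}\gamma_k^{-1}. \tag{15}$$

For small $k=2\pi n/L$ we have $\gamma_k\simeq8\pi^2D|n|^2/L^2$. Consequently $S_L$ is bounded for $d\ge5$, while

$$S_L\sim\frac{s_d}{D^2}L^{4-d},\quad s_d=\frac1{64\pi^4}\sum_{n\in\mathbb Z^d\setminus0}|n|^{-4}\quad(d\le3);\qquad S_L\sim\frac{s_4}{D^2}\ln L,\quad s_4=\frac1{32\pi^2}\quad(d=4).$$

For $d\le4$ also $S_L'=o(S_L)$. In these dimensions the damping diverges with $L$ at every nonzero amplitude.

## 7. The long time behavior

Let $\kappa_d=\nu^3s_d/36\omega^2D^2$. For $d\le4$ define $z=H(x)/h_L$ and a slow time $\tau$ by the following table, in which $W$ is a Brownian motion.

| $d$ | $h_L$ | $\tau$ | limiting equation |
|---|---|---|---|
| 1 | $L^{-2}$ | $\lambda Lt$ | $dz=(\nu-\kappa_1z^2)\,d\tau+\sqrt{2\nu z}\,dW$ |
| 2 | $L^{-2}$ | $\lambda t$ | $dz=(\nu+\Gamma z-\kappa_2z^2)\,d\tau+\sqrt{2\nu z}\,dW$ |
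| 3 | $L^{-1}$ | $\lambda t$ | $dz=(\Gamma z-\kappa_3z^2)\,d\tau$ |
| 4 | $1/\ln L$ | $\lambda t$ | $dz=(\Gamma z-\kappa_4z^2)\,d\tau$ |

**Theorem.** Assume (2), $|Y(0)|\le\lambda^{9/20}$, and that $H(x(0))$ is bounded.

(a) For $d\le4$ and each $\tau>0$, the variable $z(\tau)$ is bounded in probability. Oscillations of any initial size thus collapse to the scale $h_L$.

(b) For $d\le4$, if $z(0)$ has a finite limit, the process $z$ converges in law to the solution of the equation in the table.

(c) For $d\ge5$, if $H(x(0))$ has a limit, then $H$, as a function of $\tau=\lambda t$, converges in probability to the solution of

$$\frac{dh}{d\tau}=\Phi(h)=\int\frac{d^dk}{(2\pi)^d}F_{\gamma_k}(h),$$

for as long as this solution is finite.

(d) Let $d\ge5$. If $\sigma>\mu$ and $\Gamma>0$, every solution with $h(0)>0$ tends to a positive zero of $\Phi$. There are finitely many such zeros, and at least one is attracting. The condition $\Gamma>0$ holds for all large $D$. An attracting positive zero also exists if $4\delta^2>5\omega^2$ and $D$ is small.

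The proof is in Appendices B and C.

By (3), over bounded intervals of the original time $t$ the mean densities follow the Lotka–Volterra orbit at the current level of $H$. An attracting positive level is therefore a limit cycle. For $d\ge5$ its relative size depends on neither $L$ nor $\lambda$. For $d=3,4$ and $\Gamma>0$ there is a sharp cycle at $H\simeq h_L\Gamma/\kappa_d$, which shrinks as the system grows.

Two dimensions is the marginal case, in which growth, saturation and noise are of the same order. The equation in the table describes the squared modulus of a Hopf oscillator with additive noise. Its stationary density is

$$\pi(z)\propto\exp\Big(\frac{\Gamma z}\nu-\frac{\kappa_2z^2}{2\nu}\Big),\qquad \kappa_2=\frac{G\,\nu^3}{3456\,\pi^2\omega^2D^2}, \tag{16}$$

where $G$ is Catalan's constant and we used $\sum_{n\ne0}|n|^{-4}=2\pi^2G/3$.

Near the center $H$ is proportional to the enclosed area, so (16) is also the density in the phase plane. For $\Gamma<0$ it has a peak at the fixed point. For $\Gamma>0$ it has a ring, whose radius and width are both proportional to $1/L$. In the continuum limit the ring is higher than the center by the factor

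$$\exp\frac{\Gamma^2}{2\nu\kappa_2}\ \longrightarrow\ \exp\frac{27\,\omega^2I^2}{G\,\nu^4},$$

which depends only on $\mu/\sigma$.

The simulations of [1] have $\mu/\sigma=4/3$. This lies on the unstable side of (12), and the factor is about $1.2$. The outward and inward flows seen there agree with the signs of the first two terms of (15). The comparison is only qualitative, since those simulations have less than one particle per site.

## 8. Summary

In the high density regime (2), discreteness produces a limit cycle of finite size only above four dimensions. In two dimensions the cycle proposed in [1] survives as a broad ring of radius of order $1/L$, and only when $\Gamma>0$. The reason is a damping term, quadratic in $H$, which is infrared divergent for $d\le4$ and invisible to linear stability analysis. The behavior at fixed $\lambda$ on the infinite lattice remains open.

## Appendix A. Proof of the Proposition

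We use perturbed test functions [8]. All estimates refer to $t<\zeta$, when $x$ stays in a compact set and $|Y|<\lambda^{2/5}$. Let $\gamma_*\ge cL^{-2}$ be the smallest nonzero $\gamma_k$.

For a smooth symmetric matrix $Z(x)$ and $\gamma\ge\gamma_*$, put

$$\Theta_\gamma[Z](x)=\int_0^\infty e^{-\gamma t}M(t,x)^TZ(\psi_tx)M(t,x)\,dt .$$

The group property of the flow gives

$$(V\cdot\nabla)\Theta+J^T\Theta+\Theta J-\gamma\Theta=-Z. \tag{A1}$$

By the polynomial bounds of Section 3, $\Theta$ and its derivatives up to any fixed order are $O^*(1)$.

**Part (i).** Let $U=\sum_{k\ne0}Y_k^\dagger\,\Theta_{\gamma_*}[1]\,Y_k$. Then $c|Y|^2\le U\le O^*(|Y|^2)$. By (3), (A1) and $\gamma_k\ge\gamma_*$,

$$\mathcal LU\le-|Y|^2+O^*(|Y|^3+\lambda)\le-\tfrac12|Y|^2+O^*(\lambda).$$

The jumps of $U$ are $O^*(\lambda|Y|+\lambda^2)$, and their total rate is $O^*(1/\lambda)$. Taylor's formula then gives, for large $L$ and a suitable $c$,

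$$\mathcal LU^{20}\le-L^{-c}U^{20}+L^c\lambda(U+\lambda)^{19}\le O^*(\lambda^{20}).$$

Since $U(0)^{20}=O^*(\lambda^{18})$, the expectation of $U^{20}$ at time $\zeta\wedge\lambda^{-2}$ is $O^*(\lambda^{18})$. On the event in (i) we have $U^{20}\ge c\lambda^{16}$. Markov's inequality proves (i).

**Part (ii).** Take $\|\phi\|_{C^4}\le1$. Define $\Theta_k=\Theta_{\gamma_k}[wE]$ and

$$G_1=\frac{\phi'(H)}N\sum_{k\ne0}Y_k^\dagger\Theta_kY_k .$$

By (3), (4), (A1) and $V\cdot\nabla H=0$,

$$\mathcal L\phi(H)=\frac{\phi'w}N\sum_{k\ne0}Y_k^\dagger EY_k+\frac\lambda{2N}\mathrm{Tr}\,Q\nabla^2(\phi\circ H)+O^*(\lambda|Y|+\lambda^2),$$

$$\mathcal LG_1=-\frac{\phi'w}N\sum_{k\ne0}Y_k^\dagger EY_k+\frac{\lambda\phi'}N\sum_{k\ne0}\mathrm{Tr}\,\Theta_k(Q+\gamma_k\Pi)+O^*(|Y|^3+\lambda|Y|+\lambda^2).$$

The terms quadratic in $Y$ cancel. The sum therefore equals $\lambda\Xi(x)+O^*(\lambda^{6/5})$, where $\Xi$ is a function of $x$ alone.

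To average $\Xi$ over an orbit, shift $x\to\psi_{-t}x$ inside the integral defining $\Theta_k$. This gives

$$\langle\mathrm{Tr}\,\Theta_k(Q+\gamma_k\Pi)\rangle=\langle w\,\mathrm{Tr}\,E(\Pi+C_{\gamma_k})\rangle=F_{\gamma_k}.$$

Thus $\langle\Xi\rangle_h=\mathcal A_L\phi(h)$.

It remains to remove the dependence on the phase. The function

$$\chi(x)=-\frac1T\int_0^Tt\,\Xi(\psi_tx)\,dt$$

has $C^2$ norm $O^*(1)$. Integration by parts shows that $V\cdot\nabla\chi=\langle\Xi\rangle-\Xi$, and so $\mathcal L\chi=\langle\Xi\rangle-\Xi+O^*(\lambda^{4/5})$. The function $\mathcal G=\phi(H)+G_1+\lambda\chi$ therefore satisfies

$$\mathcal G=\phi(H)+O^*(\lambda^{4/5}),\qquad \mathcal{L}\mathcal{G}=\lambda\mathcal A_L\phi(H)+O^*(\lambda^{6/5}).$$

Dynkin's formula for $\mathcal G$ proves (ii).

## Appendix B. Proof of parts (a)–(c)

Choose $p$ so large that all the $O^*$ errors below tend to zero.

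**Parts (b) and (c).** For (b), apply the Proposition to $\phi(h/h_L)$, with $\phi$ smooth and of compact support in $[0,\infty)$. Its $C^4$ norm is $O^*(1)$. Substitute (11), (14), (15) and the expansions of $a$ and $b$ into (8). In the variables $z,\tau$, the coefficients converge locally uniformly to those in the table.

For (c), use $h$ itself, with $h_1$ above the maximum of the limiting solution on the time interval considered. Since $\gamma^2F_\gamma$ is continuous and $|k|^{-4}$ is integrable, $\Phi_L\to\Phi$ locally uniformly. The terms of order $1/N$ disappear.

In both cases $\phi$ minus the time integral of the limiting generator is, up to $\zeta$, within $o(1)$ of a martingale. This gives tightness in the compactified half-line, and every limit solves the limiting martingale problem [8, Secs. 3.9 and 4.8]. That problem has a unique solution, because the drift is locally Lipschitz and the noise coefficient is Hölder continuous of order $1/2$. The solutions of the equations in the table do not explode. Together with part (i) of the Proposition, this shows that the stopping at $\zeta$ has vanishing probability.

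**Part (a).** Fix $h_1>h_2>\sup H(x(0))$. By (14), $g(h)\ge ch^2$ on $[0,h_1]$. For large $L$, equation (15) therefore gives, on this interval,

$$\frac bN+\Phi_L\le\frac CN+Ch-2cS_Lh^2\le A_L-cS_Lh^2,\qquad A_L=C'\Big(\frac1N+\frac1{S_L}\Big),$$

with a new constant $c>0$.

In particular the drift is negative on $[h_2,h_1]$. Take $\phi$ nondecreasing, zero on $[0,h_2]$ and equal to one at $h_1$. Then $\mathcal A_L\phi\le C/N$. By the Proposition, the probability that $\lambda\zeta$ is smaller than any given constant tends to zero.

Now let $y(s)$ be the expectation of $H(x(s/\lambda))\,1_{\{s<\lambda\zeta\}}$. The Proposition with $\phi(h)=h$, and Jensen's inequality, give for bounded $s_1<s_2$

$$y(s_2)\le y(s_1)+\int_{s_1}^{s_2}(A_L-cS_Ly^2)\,ds+O^*(\lambda^{1/5}).$$

The function

$$\bar y(s)=\sqrt{\frac{A_L}{cS_L}}+\frac1{cS_Ls}$$

satisfies $\bar y'\ge A_L-cS_L\bar y^2$ and diverges at $s=0$. Apply the previous inequality from the last time before $s$ at which $y\le\bar y$. This yields $y(s)\le\bar y(s)+O^*(\lambda^{1/5})$. At fixed $\tau>0$ the right side is $O(h_L)$ in each row of the table, which proves (a).

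## Appendix C. Proof of part (d)

For $d\ge5$, the function $\Phi$ is analytic on $[0,\infty)$, and $\Phi(h)=\Gamma h+O(h^2)$. Since $\gamma^2f(\gamma)$ is bounded and tends to $2\omega^2$, dominated convergence shows that $D^2\Gamma$ has a positive limit as $D\to\infty$.

As $D\to0$ we have $\Gamma\to f(0)$, while the limits of $S_L$ and $S'_L$ are proportional to $D^{-2}$ and $D^{-1}$. By (15), $\Phi(h)\to-\infty$ at any fixed $h>0$. If $f(0)>0$, then $\Phi$ changes sign from positive to negative, which proves the last assertion of (d).

The remaining assertions follow from analyticity once we show that **$\Phi(h)<0$ for all large $h$ if $\sigma>\mu$.**

By (13),

$$\Phi(h)=\frac12\int_0^\infty\rho(t)[\Lambda(0,h)-\Lambda(t,h)]\,dt,\qquad \rho(t)=\int\frac{d^dk}{(2\pi)^d}\gamma_ke^{-\gamma_kt}.$$

The function $\rho$ is a decreasing probability density, bounded above and below by multiples of $(1+t)^{-d/2-1}$. In logarithmic variables,

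$$\Lambda=\big\langle\mathrm{Tr}\,\mathrm{diag}(\sigma,\mu)\,\tilde M\tilde B\tilde M^T\big\rangle,\qquad \tilde B=\begin{pmatrix}2v/u&-1\\-1&2\sigma/v\end{pmatrix},$$

where $\tilde M$ is the propagator of $\dot\xi=v\eta$, $\dot\eta=-u\xi$.

**Polynomial bounds.** On a large orbit,

$$u,v\le Ch,\qquad u\ge ce^{-h/\sigma},\qquad \min v\le\mu e^{-h/\mu}.$$

The logarithmic velocity $e=(v-\mu,\sigma-u)$ satisfies $c\le|e|\le Ch$. Both $\ln u$ and $\ln v$ have one maximum and one minimum, so their total variation is $O(h)$, and $T\le Ch$.

Write a solution of the linear equation as $\alpha e+\beta e^\perp/|e|^2$. Here $e$ is itself a solution, and $\beta$ is constant because the equation preserves area. Substitution gives $|\dot\alpha|\le Ch|\beta|$. Hence $\|\tilde M\|\le Ch^3(1+t)$, and $\int\rho\|\tilde M\|^2dt\le Ch^6$ since $d\ge5$.

Choose $\theta$ with $1/\sigma<\theta<1/\mu$. Up to a polynomial factor, only the entry $2\sigma/v$ of $\tilde B$ can exceed $e^{\theta h}$. Therefore

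$$\Phi(h)=\Big\langle1_{\{v\le e^{-\theta h}\}}\,\frac\sigma v\,j(x)\Big\rangle_h+O(h^7e^{\theta h}),\qquad j(x)=\int_0^\infty\rho(t)\,[\mu-\mu\eta^2-\sigma\xi^2]\,dt, \tag{C1}$$

where $(\xi,\eta)$ starts from $(0,1)$ at the point $x$.

**The sign of $j$.** Start on the arc $v\le e^{-\theta h}$, and let $t_1,t_2$ be the first times at which $v$ equals $h/4$ and $h/2$. Since $\dot v\le\sigma v$,

$$\frac{\theta h}\sigma\le t_1<t_2\le Ch,\qquad t_2-t_1\ge\frac{\ln2}\sigma .$$

For $t\le t_2$ we claim that $u(t)\int_0^tv\le e^{-ch}$. While the trajectory is on the arc, this follows from the smallness of $v$. After it leaves the arc, $v$ increases, so $u<\sigma$. The $v$-dependent part of $H$ is then at most $\max(\mu\theta,\frac12)h+C$, and $H=h$ forces $u$ to be exponentially small. This proves the claim.

Now

$$\eta(t)=1-\int_0^tu(t')\int_0^{t'}v\eta\;dt''\,dt',$$

so $\eta=1+O(e^{-ch})$ on $[0,t_2]$. On $[t_1,t_2]$ it follows that

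$$\xi(t)\ge\frac12\int_0^tv\ \ge\ \frac{v(t)-v(0)}{2\sigma}\ \ge\ ch .$$

Therefore

$$j\le O(e^{-ch})+\mu\int_{t_2}^\infty\rho-ch^2\int_{t_1}^{t_2}\rho\ \le\ Ch^{-d/2}-ch^{1-d/2}\ \le\ -c'h^{1-d/2}.$$

Finally, $v\le\mu e^\sigma e^{-h/\mu}$ during the unit of time following its minimum. Inserting this and $T\le Ch$ into (C1) gives

$$\Phi(h)\le-ch^{-d/2}e^{h/\mu}+Ch^7e^{\theta h},$$

which is negative for large $h$. ∎
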